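# A one-lemma proof of the Harnack inequality for nonlocal equations with general growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Harnack inequality for nonlocal equations with Orlicz growth and measurable kernels. Both halves of the inequality follow from one lemma: a subsolution whose negative part sufficiently outweighs its positive part is nonpositive in an interior ball. The lemma is proved with one family of test functions and one induction. The argument gives the theorem of Fang and Zhang in its stronger scale-invariant form, without their two extra hypotheses on the growth function.

## 1. Introduction

### Setting and result

Let $\Omega\subset\mathbb R^n$ be a bounded domain and $s\in(0,1)$. Let $K$ be a symmetric measurable kernel with
$$\Lambda^{-1}|x-y|^{-n}\le K(x,y)\le \Lambda|x-y|^{-n}.$$
Let $g:\mathbb R\to\mathbb R$ be odd, continuous and strictly increasing. Put $G(a)=\int_0^a g$, and assume
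$$1<p\le \frac{a\,g(a)}{G(a)}\le q<\infty\qquad(a>0).\tag{1.1}$$

Write $u_\pm=\max\{\pm u,0\}$, $\langle y\rangle=\max\{1,|y|\}$ and $B_r=B_r(0)$. Suprema and infima are essential. For a function $u$ and a nonnegative function $f$ on $\mathbb R^n$, set
$$Du(x,y)=\frac{u(x)-u(y)}{|x-y|^s},\qquad N(f)=\int_{\mathbb R^n}g\Big(\frac{f(y)}{\langle y\rangle^{s}}\Big)\frac{dy}{\langle y\rangle^{n+s}},$$
$$\operatorname{Tail}(f;x_0,R)=\int_{\mathbb R^n\setminus B_R(x_0)}g\Big(\frac{f(y)}{|y-x_0|^{s}}\Big)\frac{dy}{|y-x_0|^{n+s}}.$$

We use the function spaces of [FZ]. The tail space $L^g_s(\mathbb R^n)$ consists of the measurable $u$ with $N(|u|)<\infty$. With $C_\Omega=(\Omega\times\mathbb R^n)\cup(\mathbb R^n\times\Omega)$, the space $\mathbb W^{s,G}(\Omega)$ consists of the measurable $u$ on $\mathbb R^n$ with
$$\int_\Omega G(|u|)\,dx+\iint_{C_\Omega}G(|Du|)\frac{dx\,dy}{|x-y|^n}<\infty .$$

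A function $u\in\mathbb W^{s,G}(\Omega)\cap L^g_s(\mathbb R^n)$ is a (weak) *subsolution* in $\Omega$ if
$$\iint_{C_\Omega}g(Du)\,D\psi\,K\,dx\,dy\le0\tag{1.2}$$
for every nonnegative $\psi\in\mathbb W^{s,G}(\Omega)$ with compact support in $\Omega$. The integral converges absolutely, because $g(a)b\le ag(a)+bg(b)\le q(G(a)+G(b))$ for $a,b\ge0$. We call $u$ a *solution* if both $u$ and $-u$ are subsolutions.

**Theorem 1.** *Assume (1.1). Let $u$ be a solution in $\Omega$ with $u\ge0$ in $B_R(x_0)\subset\Omega$, and let $0<r\le R/2$. Then*
$$\sup_{B_r(x_0)}u\le C\Big(\inf_{B_r(x_0)}u+T\Big),\qquad T=r^sg^{-1}\big(r^s\operatorname{Tail}(u_-;x_0,R)\big),\tag{1.3}$$
*where $C$ depends only on $n,s,p,q,\Lambda$.*

### Previous results

For $g(a)=|a|^{p-2}a$, Theorem 1 is due to Di Castro, Kuusi and Palatucci [DKP], following Kassmann's work on the fractional Laplacian.

Fang and Zhang [FZ, Theorem 1.1] treated general $g$ under the additional hypotheses
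$$G(ab)\le c_0G(a)G(b),\qquad \min\{a^p,a^q\}\le G(a)\le c_1\max\{a^p,a^q\}.$$
Their inequality is
$$\sup_{B_r(x_0)}u\le Cr^{-\kappa}\max_{\iota\in\{1,\,q/p,\,p/q\}}\Big(\inf_{B_r(x_0)}u+T\Big)^{\iota}+CT,\qquad \kappa=s\Big(\frac qp-1\Big)\frac q\epsilon,\tag{1.4}$$
where $\epsilon\in(0,1)$ is a structural constant. We deduce (1.4) from (1.3) at the end of Section 2.

Chaker, Kim and Weidner [CKW2] removed the additional hypotheses and the powers $\iota$, with constants that remain bounded as $s\to1$. Byun, Kim and Song [BKS] also refined the result of [FZ].

The proofs in [FZ] and [CKW2] rely on the earlier papers [BKO] and [CKW1], respectively. Each has five parts:

1. Local boundedness, from a Sobolev inequality and a De Giorgi iteration.
2. A separate expansion-of-positivity lemma. In [FZ] this takes a logarithmic estimate and a second De Giorgi iteration.
3. A weak Harnack inequality with a small exponent, from the Krylov–Safonov covering lemma.
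4. An estimate of the tail of $u_+$.
5. An interpolation down to the small exponent, using the Giaquinta–Giusti iteration lemma.

More direct routes are known in related settings. Barriers give short proofs of weak Harnack inequalities for equations in nondivergence form [FR, §3.3] and for the fractional $p$-Laplacian with its standard kernel [IMS]. Ciani and Nakamura [CN] prove a nonlocal parabolic Harnack inequality without covering or John–Nirenberg arguments. Prasad's parabolic comparison method [P] reproves the elliptic inequality for power growth with $p>2$. It takes as inputs local boundedness, a modulus of continuity, a De Giorgi lemma and the solvability of an auxiliary problem.

### What is new

The contribution of this paper is the proof. All five parts above are replaced by the following statement.

**Lemma 2 (sign lemma).** *There is $M=M(n,s,p,q,\Lambda)>0$ such that every subsolution $v$ in $\Omega\supset B_2$ satisfies*
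$$N(v_-)\ge M\,N(v_+)\quad\Longrightarrow\quad v\le0\ \text{ a.e. in }B_1 .$$

Applied to $u$ minus a constant, the lemma bounds the supremum of $u$ in terms of $N(u_+)$. Applied to a constant minus $u$, it bounds the same quantity $N(u_+)$ in terms of the infimum and the negative tail. The two bounds match, so nothing is needed to connect them.

The proof of the lemma does not assume that $v$ is locally bounded. It uses no Sobolev or Poincaré inequality, logarithmic estimate, covering lemma or comparison principle. Beyond calculus, it needs only Fubini's theorem and Chebyshev's inequality. As in [FZ], the constants depend on $s$. We do not recover the uniformity as $s\to1$ obtained in [CKW2].

Several underlying ideas are known.

- The induction on level sets is De Giorgi's.
- The favourable interaction between positive and negative parts was exploited by Caffarelli, Chan and Vasseur [CCV] and by Cozzi [C].
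- Estimate (3.6) below adapts an observation of Savin and Valdinoci, that a small set interacts strongly with its complement; see [DPV, Lemma 6.1].
- A global weighted integral serves as the link between upper and lower bounds in [FR], [KW] and [P].

None of these results is used in the proof.

## 2. The sign lemma implies the theorem

We write $X\lesssim Y$ if $X\le CY$ with a *structural* constant $C$, meaning one that depends only on $n,s,p,q,\Lambda$.

By (1.1), $G(a)/a^p$ is nondecreasing and $G(a)/a^q$ is nonincreasing. Using (1.1) again,
$$\tfrac pq\,\lambda^{p-1}g(a)\le g(\lambda a)\le\tfrac qp\,\lambda^{q-1}g(a)\qquad(a\ge0,\ \lambda\ge1).\tag{2.1}$$
In particular, $g(a+b)\le g(2\max\{a,b\})\lesssim g(a)+g(b)$ for $a,b\geq 0$, and likewise for $G$. The functional $N$ is monotone. For nonnegative functions $f,f_1,f_2$ and constants $a\ge0$, its definition gives
$$N(f_1+f_2)\lesssim N(f_1)+N(f_2),\qquad g(a)\lesssim N(a)\lesssim g(a),\qquad \int_{B_2}g(f)\,dy\lesssim N(f).\tag{2.2}$$

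**Proof of Theorem 1.** Replace $u(x)$ by $r^{-s}u(x_0+rx)$ and $K(x,y)$ by $r^nK(x_0+rx,x_0+ry)$. This gives a solution with the same $g$ and $\Lambda$, and it multiplies both sides of (1.3) by $r^{-s}$. So we may assume $x_0=0$, $r=1$ and $R\ge2$. Since $u_-=0$ in $B_R$, we then have $N(u_-)=g(T)$. We may also assume $\sup_{B_1}u>0$.

Let $0<b<\sup_{B_1}u$ and $a>\inf_{B_1}u$. Each of the subsolutions $u-b$ and $a-u$ is positive on a subset of $B_1$ of positive measure. By Lemma 2,
$$N\big((b-u)_+\big)\le M\,N\big((u-b)_+\big)\le M\,N(u_+),$$
$$N\big((u-a)_+\big)\le M\,N\big((a-u)_+\big)\le M\,N(a+u_-).$$
Since $b\le(b-u)_++u_+$ and $u_+\le a+(u-a)_+$, these inequalities and (2.2) give
$$g(b)\lesssim N(u_+)\lesssim g(a)+N(u_-)\le 2g(a+T).$$
The lower bound in (2.1) now gives $b\lesssim a+T$. Let $b\uparrow\sup_{B_1}u$ and $a\downarrow\inf_{B_1}u$. ∎

**The inequality of Fang and Zhang.** The maximum in (1.4) is at least its term with $\iota=1$. Also $1\le r_0^\kappa r^{-\kappa}$ for $r\le r_0$. Hence (1.3) implies (1.4) for every $\epsilon\in(0,1)$ and all $r\le r_0$, with constant $Cr_0^\kappa$.

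The choice $r_0=8$ covers the range $R\le16$ assumed in [FZ, Proposition 3.1], on which their proof rests. The choice $r_0=\operatorname{diam}\Omega$ covers all balls. If $p=q$, then $\kappa=0$ and $r_0$ plays no role. If $p<q$, some bound on $r$ is necessarily implicit in (1.4), since for $u\equiv1$ it reads $1\le Cr^{-\kappa}$. Inequality (1.3) needs no such bound.

## 3. Proof of the sign lemma

If $N(v_+)=0$, there is nothing to prove. Otherwise choose $k>0$ with $g(k)=N(v_+)$, and replace $v$ by $v/k$ and $g$ by $g(k\,\cdot)/g(k)$. This preserves (1.1) and (1.2), and divides $N(v_\pm)$ by $g(k)$. So we may assume
$$g(1)=1,\qquad N(v_+)=1,\qquad N(v_-)\ge M .$$
The number $M$ is chosen at the end, and no constant below depends on it. Fix the structural exponents
$$\gamma=n+q,\qquad p'=\frac p{p-1},\qquad m=\gamma+\frac{\gamma np'}{s}.$$

### The test function

For $0<t\le\frac12$, put
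$$w=(v+t)_+,\qquad \delta(x)=\tfrac12(1+t-|x|)_+,\qquad \psi=\delta^m w,$$
$$A_t=\{\psi>0\}=B_{1+t}\cap\{v>-t\}.$$
Then $0\le\delta\le1$, and $N(w)\le N(v_++1)\lesssim1$. We will show that $|A_t|\to0$ along $t=2^{-j}$. All constants are independent of $t$.

We use the identity
$$\psi(x)-\psi(y)=\delta(y)^m\big(w(x)-w(y)\big)+w(x)\big(\delta(x)^m-\delta(y)^m\big).\tag{3.1}$$
It gives $|D\psi|\le|Dv|+m\,w(x)\,\omega(x-y)$, where $\omega(h)=\min\{|h|^{1-s},|h|^{-s}\}\le1$. By convexity of $G$,
$$G(|D\psi|)\lesssim G(|Dv|)+G(w(x))\,\omega(x-y).$$
Since $\int_{\mathbb R^n}\omega(h)|h|^{-n}dh<\infty$ and $G(w)\in L^1(\Omega)$, we get $\psi\in\mathbb W^{s,G}(\Omega)$. Its support lies in $\overline{B_{3/2}}\subset\Omega$, so $\psi$ is admissible in (1.2).

The integrand in (1.2) is symmetric in $(x,y)$ and vanishes where $\psi(x)=\psi(y)$. By Fubini's theorem,
$$\int_{A_t}I(x)\,dx\le0,\qquad\text{where}\quad I(x)=\int_{\{y:\ \psi(y)<\psi(x)\}}g(Dv)\,D\psi\,K\,dy.\tag{3.2}$$
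On the domain of the last integral $D\psi>0$, so the integrand has the sign of $v(x)-v(y)$. Write $I=I^+-I^-$, where $I^\pm$ are the integrals of its positive and negative parts.

In Steps 1–3 we assume $|A_t|>0$ and bound $I(x)$ from below at a.e. fixed $x\in A_t$. **In these steps, $w,\delta,\psi$ without an argument denote the values at $x$.** All errors will be controlled by
$$E=\psi\,\delta^{-\gamma}\big(1+g(w)\big).$$
Note that
$$\delta/2\le\delta(y)\le2\delta\qquad\text{for }y\in B_\delta(x).\tag{3.3}$$

### Step 1. The negative part

We claim that
$$I^-\lesssim E.\tag{3.4}$$
Only points $y$ with $\psi(y)<\psi$ and $v(y)>v(x)$ contribute to $I^-$. For these, $v(y)-v(x)=w(y)-w>0$.

First let $|x-y|<\delta$. By (3.1) and the convexity of $a\mapsto a^m$,
$$\big(\psi-\psi(y)\big)+\delta(y)^m\big(w(y)-w\big)=w\big(\delta^m-\delta(y)^m\big)\le m\,\psi\,\frac{|x-y|}{\delta}.$$
Both terms on the left are positive, so each is bounded by the right side. Using (3.3) and $|x-y|\le 1$, we obtain
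$$D\psi\lesssim\frac\psi\delta\,|x-y|^{1-s},\qquad |Dv|\lesssim\frac w\delta .$$
By (2.1), these points contribute at most a constant times
$$g\Big(\frac w\delta\Big)\frac\psi\delta\int_{B_1}|h|^{1-s-n}\,dh\lesssim\psi\,\delta^{-q}g(w).$$

Now let $|x-y|\ge\delta$. Then $\langle y\rangle\le|x-y|+2\le3|x-y|/\delta$. By (2.1), these points contribute at most
$$\Lambda\psi\int_{|x-y|\ge\delta}g\Big(\frac{w(y)}{|x-y|^s}\Big)\frac{dy}{|x-y|^{n+s}}\lesssim\psi\,\delta^{-n-sq}\,N\big((v+t)_+\big)\lesssim\psi\,\delta^{-\gamma}.$$
This proves (3.4).

### Step 2. The positive part

We bound $I^+$ from below in two ways.

*Points where $v$ is negative.* If $v(y)<-t$, then $\psi(y)=0$ and $v(x)-v(y)\ge(v(y)+t)_-$. Since $|x-y|\le3\langle y\rangle$, these points give
$$\psi\,N\big((v+t)_-\big)\lesssim I^+ .$$
Also $v_-\le(v+t)_-+1$, so $M\le N(v_-)\lesssim N((v+t)_-)+1$. As $\psi\le E$, we conclude that
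$$M\psi\lesssim I^++E.\tag{3.5}$$

*Nearby points where $w(y)$ is much smaller than $w$.* Consider the exceptional set
$$S=\{y\in B_\delta(x):\ w(y)>2^{-m-1}w\}.$$
By (3.3), $S\subset A_t$. By Chebyshev's inequality, (2.1) and (2.2),
$$|S|\,g(w)\lesssim\int_{B_2}g(w(y))\,dy\lesssim1 .$$
Hence, for a large enough structural constant $C_0$, the radius
$$\rho=C_0\min\{|A_t|,\ 1/g(w)\}^{1/n}$$
satisfies $|S|\le\frac12|B_\rho|$.

Suppose $\rho\le\delta$. For $y\in B_\rho(x)\setminus S$, (3.3) gives $\psi(y)\le\psi/2$, and we also have $v(x)-v(y)\ge w-w(y)\ge w/2$. Since $\rho\le 1$, on at least half of $B_\rho(x)$ we get
$$Dv\ge \frac w2,\qquad D\psi\ge\frac{\psi}{2\rho^s},\qquad K\ge\frac1{\Lambda\rho^n}.$$
Thus $\psi g(w)\rho^{-s}\lesssim I^+$. If instead $\rho>\delta$, then $\psi g(w)\rho^{-s}\le\psi g(w)\delta^{-s}\le E$. In both cases, the definition of $\rho$ gives
$$\psi\,g(w)\Big(|A_t|^{-s/n}+g(w)^{s/n}\Big)\lesssim I^++E.\tag{3.6}$$

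### Step 3. Absorbing the error pointwise

By (3.4)–(3.6), there are structural constants $0<c\le1\le C_1$ such that
$$I\ge c\,\psi\Big(M+|A_t|^{-s/n}g(w)\Big)+\Big[c\,\psi\,g(w)^{1+s/n}-C_1E\Big].\tag{3.7}$$
We show that the square bracket is bounded below by a structural constant.

If $g(w)^{s/n}\ge(2C_1/c)\,\delta^{-\gamma}$, then $g(w)\ge1$ and
$$C_1E\le2C_1\psi\,\delta^{-\gamma}g(w)\le c\,\psi\,g(w)^{1+s/n}.$$
In this case the bracket is nonnegative.

Otherwise $1+g(w)\lesssim\delta^{-\gamma n/s}$. By (2.1) and $g(1)=1$, we have $w^{p-1}\lesssim1+g(w)$. The choice of $m$ then gives
$$E=\delta^{m-\gamma}\,w\,\big(1+g(w)\big)\lesssim\delta^{m-\gamma}\big(1+g(w)\big)^{p'}\lesssim\delta^{\,m-\gamma-\gamma np'/s}=1 .$$

### Step 4. Induction

Integrate (3.7) over $A_t$. By (3.2) and Step 3,
$$\int_{A_t}\psi\Big(M+|A_t|^{-s/n}g(w)\Big)dx\lesssim|A_t| .$$
On $A_{t/2}\subset A_t$ we have $\delta\ge t/4$ and $w\ge t/2$. Hence $\psi\gtrsim t^{m+1}$ there, and $g(w)\gtrsim t^{q-1}$ by (2.1). Therefore
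$$t^{m+q}\Big(M+|A_t|^{-s/n}\Big)|A_{t/2}|\lesssim|A_t| .$$
Put $\alpha=s/(2n)$ and $\beta=(m+q)/\alpha$. Since $M+|A_t|^{-s/n}\ge M^{1/2}|A_t|^{-\alpha}$, there is a structural constant $C_2$ with
$$|A_{t/2}|\le C_2M^{-1/2}\big(t^{-\beta}|A_t|\big)^{\alpha}\,|A_t|\qquad(0<t\le\tfrac12).\tag{3.8}$$
This also holds when $|A_t|=0$, because $A_{t/2}\subset A_t$.

Let $H=2^\beta|B_2|$ and choose $M=(2^\beta C_2H^\alpha)^2$. The bound $|A_t|\le Ht^\beta$ holds for $t=\frac12$. If it holds for $t$, then (3.8) gives
$$|A_{t/2}|\le2^{-\beta}|A_t|\le H(t/2)^\beta .$$
So it holds for $t=2^{-j}$ for every $j\ge1$. The set $B_1\cap\{v>0\}$ lies in every $A_t$, and therefore has measure zero. This proves Lemma 2, and with it Theorem 1. ∎

## References

[BKO] S.-S. Byun, H. Kim, J. Ok, *Local Hölder continuity for fractional nonlocal equations with general growth*, Math. Ann. 387 (2023).

[BKS] S.-S. Byun, H. Kim, K. Song, *Nonlocal Harnack inequality for fractional elliptic equations with Orlicz growth*, Bull. Lond. Math. Soc. 55 (2023).

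[C] M. Cozzi, *Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes*, J. Funct. Anal. 272 (2017), 4762–4837.

[CCV] L. Caffarelli, C. H. Chan, A. Vasseur, *Regularity theory for parabolic nonlinear integral operators*, J. Amer. Math. Soc. 24 (2011), 849–869.

[CKW1] J. Chaker, M. Kim, M. Weidner, *Regularity for nonlocal problems with non-standard growth*, Calc. Var. Partial Differential Equations 61 (2022).

[CKW2] J. Chaker, M. Kim, M. Weidner, *Harnack inequality for nonlocal problems with non-standard growth*, Math. Ann. 386 (2023), 533–550; arXiv:2202.04571.

[CN] S. Ciani, K. Nakamura, *Nonlocal parabolic De Giorgi classes*, arXiv:2508.16247.

[DKP] A. Di Castro, T. Kuusi, G. Palatucci, *Nonlocal Harnack inequalities*, J. Funct. Anal. 267 (2014), 1807–1836.

[DPV] E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012), 521–573.

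[FR] X. Fernández-Real, X. Ros-Oton, *Integro-Differential Elliptic Equations*, Birkhäuser, 2024; arXiv:2411.12455.

[FZ] Y. Fang, C. Zhang, *Harnack inequality for the nonlocal equations with general growth*, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023), 1479–1502. Statements and numbering refer to the preprint arXiv:2201.09495.

[IMS] A. Iannizzotto, S. Mosconi, M. Squassina, *Global Hölder regularity for the fractional $p$-Laplacian*, Rev. Mat. Iberoam. 32 (2016); arXiv:1411.2956.

[KW] M. Kassmann, M. Weidner, *The parabolic Harnack inequality for nonlocal equations*, Duke Math. J. 173 (2024); arXiv:2303.05975.

[P] H. Prasad, *Harnack inequality for parabolic fractional $p$-Laplace equations*, arXiv:2609.15694.
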